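\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=2.8cm,right=2.8cm,bottom=3.5cm,top=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfS}{\mathsf{S}}
\DeclareMathOperator{\NS}{NS}
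\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Exceptional Bases and Triangulations of the Sphere]{Exceptional Bases and Triangulations of the Sphere: Bondal's Equations in Every Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gram matrix of a full exceptional collection on a surface satisfies a system of Diophantine equations generalising the Markov equation. De Thanhoffer de V\"olcsey and Van den Bergh solved this system for collections of length four and asked for an extension to greater lengths. We solve it in every length: up to mutation, each solution is a block matrix read off from a triangulation of the sphere. We give lists without repetition of the solutions that satisfy the Hodge index theorem, of those with positive definite N\'eron--Severi lattice, and of all solutions of length five. In length five there are exactly three classes that are not numerical blow-ups of the plane or the quadric; they have degrees $11$, $16$ and $19$.
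\end{abstract}

\maketitle

\section{Introduction}

The line bundles $\mathcal{O},\mathcal{O}(1),\mathcal{O}(2)$ form a full exceptional collection on $\bP^2$. The Euler form in this basis is the case $(x,y,z)=(3,6,3)$ of the matrix
\[M=\begin{pmatrix}1&x&y\\0&1&z\\0&0&1\end{pmatrix}.\]
For general $x,y,z$, the Serre operator $s=M^{-1}M^{T}$ is unipotent exactly when $x^2+y^2+z^2=xyz$. By Markov's theorem \cite{markov}, every nonzero integer solution of this equation is obtained from that of the plane by mutations and sign changes.

On any smooth projective surface the Serre operator of the numerical Grothendieck group is unipotent \cite{bp} and satisfies $\rank(s-1)\leq 2$ \cite{dtvdb}. We call these two conditions on an upper unitriangular integer matrix \emph{Bondal's equations}. They describe the numerical possibilities for a surface, commutative or not, with a full exceptional collection. In length four they were written down in \cite{bondal} and solved by de Thanhoffer de V\"olcsey and Van den Bergh \cite[Theorem A]{dtvdb}: the solutions are $\bP^1\times\bP^1$ and an infinite family of \emph{numerical blow-ups} of $\bP^2$, which Belmans and Presotto \cite{belmans} realised by noncommutative surfaces. The introduction of \cite{dtvdb} ends with the problem of extending this result to higher rank.

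The classification results available in higher rank assume that the N\'eron--Severi lattice has exactly one positive direction, as in the Hodge index theorem. Perling \cite{perling} and Kuznetsov \cite{kuznetsov} work under this assumption together with a parity condition on the canonical class, and Harder and Thompson \cite{ht} combine it with a primitivity condition. In length four the assumption is a consequence of the equations. In length five it is not. The matrix
\[\begin{pmatrix}1&3&7&11&14\\0&1&4&8&11\\0&0&1&4&7\\0&0&0&1&3\\0&0&0&0&1\end{pmatrix}\]
solves Bondal's equations, but its N\'eron--Severi lattice is positive definite of rank three and its canonical class has square $19$. We will see that it comes from a triangulation of the sphere with vertex degrees $1,1,1,1,1,19$, in the same way that the plane comes from the triangulation with degrees $1,1,1,9$.

In this paper we solve Bondal's equations in every length $n$, with no further hypothesis. Our results are as follows.
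\begin{enumerate}
\item Take a triangulation of the sphere with an even number of vertices, mark one vertex, and write the degree of each of the others as a sum of squares. These data determine a solution. Every solution is mutation equivalent to an iterated numerical blow-up of one obtained in this way (Theorem \ref{thm:main}).
\item Each solution has an invariant $\chi\geq1$. Its N\'eron--Severi lattice has signature $(2\chi-1,n-2\chi-1)$, its triangulation has $2\chi+2$ vertices, and $K^2\leq10\chi-1\leq5n-6$ (Proposition \ref{prop:signature} and Corollary \ref{cor:bounds}).
\item The mutation classes with positive definite N\'eron--Severi lattice are in bijection with an explicit set of triangulations. For odd $n$, those with $K^2=5n-6$ correspond to triangulations of an $n$-gon up to rotation (Theorem \ref{thm:definite}).
\item The solutions satisfying the Hodge index theorem are the iterated numerical blow-ups of the plane and the quadric, and we determine which of these are mutation equivalent (Theorem \ref{thm:hodge}).
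\item In length five there are exactly three further mutation classes (Theorem \ref{thm:five}).
\end{enumerate}
By (3), the number of classes that are not blow-ups grows at least exponentially with odd $n$, so no list as short as that of \cite{dtvdb} exists in general. The list in (1) is complete, but one class may appear in it several times. We remove these repetitions when $\chi=1$ and when $n=2\chi+1$, which covers all $n\leq5$; we do not do so for the intermediate values of $\chi$. All of our results are numerical, and we make no claim that the new solutions are realised by noncommutative surfaces.

The proof of (1) converts a solution into a factorisation of the identity in $\SL_2(\bZ)$, using the formalism of \cite{ht}. Factorisations into positive Dehn twists have been studied extensively: see Moishezon and Livn\'e \cite{moishezon}, the chart method of \cite{kmmw}, and Orevkov's finiteness theorem \cite{orevkov}. Degtyarev \cite{degtyarev} used trivalent graphs to construct exponentially many inequivalent factorisations, and the solutions with $K^2=5n-6$ come from his examples. Our factors are arbitrary square powers of Dehn twists, together with one factor whose exponent may be zero or negative. The main step is to show that every such factorisation either admits a pair of factors that can be merged or comes from a triangulation (Proposition \ref{prop:dichotomy}).

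\subsection{Outline of the paper}
In Section \ref{sec:lattices} we encode solutions as sequences of vectors in $\bZ^2$ and compute the signature of the N\'eron--Severi lattice.

In Section \ref{sec:triangulations} we regard such a sequence as a local system on a sphere with holes. We prove the dichotomy just mentioned in Section \ref{sec:nonull} and deduce the main theorem in Section \ref{sec:solution}.

Finally, in Section \ref{sec:classes} we pass from a complete list of solutions to lists of mutation classes, treating in turn the definite case, the Hodge index case, and length five.

\section{Pseudolattices of Surface Type}\label{sec:lattices}

\subsection{Background}

Let $M$ be an upper unitriangular $n\times n$ integer matrix. We equip $G=\bZ^n$ with the form $\langle y,z\rangle=y^TMz$, and call the standard basis $e_1,\ldots,e_n$ an \emph{exceptional basis}. The \emph{Serre operator} $s=M^{-1}M^T$ is characterised by $\langle y,sz\rangle=\langle z,y\rangle$.

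\begin{definition}[cf.\ {\cite[Definition 3.2.1]{dtvdb}}]
The matrix $M$ is a \emph{solution} of length $n$ if $s$ is unipotent and $\rank(s-1)\leq2$. We exclude the trivial solution $M=I$ throughout.
\end{definition}

A \emph{mutation} replaces the pair $(e_i,e_{i+1})$ by $(e_{i+1}-\langle e_i,e_{i+1}\rangle e_i,\,e_i)$, giving a new exceptional basis and so a new matrix. \emph{Mutation equivalence} is the equivalence relation generated by mutations and by changes of sign of basis vectors.

\subsection{From matrices to sequences of vectors}

Equip $\bZ^2$ with the form $\omega((r,d),(r',d'))=rd'-dr'$. We call $r$ the \emph{rank} of $(r,d)$, and put $a=(0,1)$, so that $v$ has rank $\omega(v,a)$. For $v\in\bZ^2$ define $t_v\in\SL_2(\bZ)$ by
\[t_v(x)=x-\omega(v,x)v.\]
Then $t_{mv}=t_v^{m^2}$ and $t_a(r,d)=(r,d+r)$.

Given a sequence $\bv=(v_1,\ldots,v_n)$ in $\bZ^2$ that spans $\bQ^2$, let $M(\bv)$ be the unitriangular matrix with entries $\omega(v_i,v_j)$ for $i<j$, and put $T=t_{v_1}\cdots t_{v_n}$. A mutation of $M(\bv)$ and its inverse are induced by the moves
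\begin{equation}\label{eq:moves}
(v,v')\longmapsto(t_vv',v),\qquad (v,v')\longmapsto(v',t_{v'}^{-1}v)
\end{equation}
on adjacent terms. Define $f\colon G\to\bZ^2$ by $f(e_i)=v_i$, and define $f^!\colon\bZ^2\to G$ by $\langle y,f^!x\rangle=\omega(fy,x)$. The following computation is from \cite{ht}.

\begin{lemma}\label{lem:twist}
We have $s=1-f^!f$ and $T=1-ff^!$. Consequently $M(\bv)$ is a solution if and only if $T$ is unipotent.
\end{lemma}

\begin{proof}
The first formula follows from $\langle z,y\rangle=\langle y,z\rangle-\omega(fy,fz)$. For the second, write $f^!x=\sum b_ie_i$. Pairing with $e_i$ gives $b_i=\omega(v_i,x-\sum_{j>i}b_jv_j)$, so $x-\sum_{j\geq i}b_jv_j=t_{v_i}\cdots t_{v_n}x$ by descending induction on $i$. It follows that $s$ is the identity on $\ker f$ and that $fs=Tf$, which gives the last statement.
\end{proof}

\begin{definition}
The sequence $\bv$ is \emph{normalised} if $Ta=a$ and the ranks of its terms have greatest common divisor $1$. Its \emph{degree} is the integer $\delta$ with $T=t_a^{-\delta}$.
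\end{definition}

\begin{lemma}\label{lem:normalise}
Every solution equals $M(\bv)$ for some normalised $\bv$. The degree depends only on the solution, and if it is nonzero then $\bv$ is unique up to applying $\pm t_a^k$, with $k\in\bZ$, to all of its terms.
\end{lemma}

\begin{proof}
The skew form $M-M^T=M(1-s)$ has rank two. The quotient of $G$ by its radical is therefore $\bZ^2$ with the form $c\omega$, for some $c\geq1$. As $s$ acts unipotently on this quotient, we may choose the coordinates so that it fixes $a$. If $(r_i,d_i)$ is the image of $e_i$, then $v_i=(r_i,cd_i)$ is a normalised sequence with matrix $M$.

Two sequences with the same matrix differ by some $g\in\SL_2(\bQ)$, which conjugates one product $T$ to the other. If $T=1$ then both degrees vanish. Otherwise $g$ preserves the line $\bQ a$, so $g(r,d)=(\lambda r,kr+\lambda^{-1}d)$ with $\lambda,k\in\bQ$. The condition on ranks forces $\lambda=\pm1$, and then $k\in\bZ$.
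\end{proof}

\subsection{The N\'eron--Severi lattice}\label{sec:NS}

Let $\bv$ be normalised and put $\bp=f^!a$. Then $f\bp=0$, so $\langle\bp,y\rangle=\langle y,\bp\rangle$ is the rank of $fy$. In particular $\bp$ is primitive and isotropic, and the form is symmetric on $\bp^\perp$. As in \cite{dtvdb,kuznetsov}, the \emph{N\'eron--Severi lattice} is $\NS=\bp^\perp/\bp$ with the product $y\cdot z=-\langle y,z\rangle$, and the \emph{canonical class} $K$ is the class of $(s-1)o$, where $b=fo$ has rank one. By Lemma \ref{lem:twist},
\[K^2=-\omega(ff^!b,b)=-\omega(\delta a,b)=\delta.\]

The \emph{numerical blow-up} of $\bv$ with multiplicity $m\geq0$ is the normalised sequence $(ma,v_1,\ldots,v_n)$; this is the operation defined in \cite{dtvdb}. It lowers $\delta$ by $m^2$ and adds an orthogonal summand $\langle-1\rangle$ to $\NS$. Conversely, the second move in \eqref{eq:moves} brings any term of rank zero to the front without changing the other ranks, after which it can be deleted.

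\begin{proposition}\label{prop:signature}
Let $\bv$ be normalised, and let $m_i\geq0$ be the greatest common divisor of the coordinates of $v_i$. Then
\begin{equation}\label{eq:noether}
\delta+\sum_{i=1}^n m_i^2=12\chi
\end{equation}
for an integer $\chi\geq1$ depending only on the mutation class of $M(\bv)$, and $\NS$ has signature $(2\chi-1,n-2\chi-1)$.
\end{proposition}

The proof uses the fan of Hille and Perling \cite{hp,perling}, which here winds $\chi$ times around the origin, and the argument for the number $12$ from \cite{prv}.

\begin{proof}
By the remarks on blow-ups, we may assume that all ranks $r_j$ are positive. Write $v_j=r_j(1,\mu_j)$ and extend the sequence by $v_{j+n}=t_a^\delta v_j$. Put $\ell_j=t_{v_1}\cdots t_{v_j}a$ and
\[\alpha_j=\mu_{j+1}-\mu_j-r_j^{-2}-r_{j+1}^{-2}.\]
Both are periodic modulo $n$. The vectors $r_j^{-2}(\ell_j-\ell_{j-1})$ and $r_{j+1}^{-2}(\ell_{j+1}-\ell_j)$ are the images of $-(1,\mu_j)$ and $-(1,\mu_{j+1})$ under $t_{v_1}\cdots t_{v_j}$. Hence
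\begin{equation}\label{eq:fan}
\omega(\ell_{j-1},\ell_j)=r_j^2,\qquad r_j^{-2}\ell_{j-1}+\alpha_j\ell_j+r_{j+1}^{-2}\ell_{j+1}=0.
\end{equation}
So each side of the closed polygon $\ell_0,\ldots,\ell_n$ subtends an angle in $(0,\pi)$ at the origin. Define $\chi\geq1$ to be its winding number.

Lift $t_v$ to an element $\tilde t_v$ of the universal cover of $\SL_2(\bR)$ along its one-parameter subgroup. The product $\tilde t_{v_1}\cdots\tilde t_{v_n}\tilde t_a^{\,\delta}$ is a loop in $\SL_2(\bR)$ which, applied to $a$, traces out the polygon. It is therefore $\chi$ times a generator of $\pi_1(\SL_2(\bR))$. The preimage of $\SL_2(\bZ)$ in the universal cover is the braid group $B_3$. Its abelianisation map sends $\tilde t_w$ to $1$ for every primitive $w$, and sends this generator to $12$. This proves \eqref{eq:noether}. The class of the loop is unchanged by mutations and by the action of $\SL_2(\bQ)$, so $\chi$ is an invariant.

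Now let $\lambda_j\in\NS\otimes\bQ$ be the class of $e_{j+1}/r_{j+1}-e_j/r_j$. Direct computation gives $\lambda_j^2=\alpha_j$, $\lambda_{j-1}\cdot\lambda_j=r_j^{-2}$, and $\lambda_i\cdot\lambda_j=0$ for $|i-j|>1$. Put $y_j=\omega(\ell_0,\ell_j)$. Comparing \eqref{eq:fan} with the recurrence for tridiagonal determinants, we find
\[\det(-\lambda_i\cdot\lambda_k)_{1\leq i,k\leq j}=\frac{y_{j+1}}{r_1^2\cdots r_{j+1}^2}\qquad(0\leq j\leq n-2).\]
As $y_{n-1}=-r_n^2\neq0$, the classes $\lambda_1,\ldots,\lambda_{n-2}$ form a basis. By Sturm's rule, the number of positive directions in $\NS$ is the number of sign changes in $y_1,\ldots,y_{n-1}$. There is one sign change for each of the angles $\pi,2\pi,\ldots,(2\chi-1)\pi$ passed by the polygon.
\end{proof}

\section{Triangulations of the Sphere}\label{sec:triangulations}

\subsection{Framed systems}

Let $\Gamma=\PSL_2(\bZ)$ and let $\calF$ be the Farey tessellation. Its vertices are the primitive vectors of $\bZ^2$ up to sign, and $u,u'$ span an edge when $\omega(u,u')=\pm1$. Let $\calT$ be the tree whose vertices are the triangles and edges of $\calF$, joined when incident. Its vertices have valency $3$ or $2$ respectively, and $\Gamma$ acts freely on its edges.

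The triangles and edges containing a vertex $u$ of $\calF$ form a line $L_u\subset\calT$, which $t_u$ translates by two edges. Orient $L_u$ in the direction of this translation, and orient $\calF$ so that $L_u$ runs anticlockwise around $u$. We will use two facts.
\begin{itemize}
\item[(a)] Each edge of $\calT$ lies on exactly two of the lines $L_u$, and they traverse it in opposite directions.
\item[(b)] Exactly $\nu$ lines pass through a vertex of valency $\nu$. They are cyclically ordered, with each line arriving along the edge by which the previous one leaves.
\end{itemize}

Let $\Sigma$ be an oriented sphere with finitely many open discs removed. We call these discs \emph{holes}, and orient the boundary $\partial_p$ of each hole $p$ anticlockwise around it.

\begin{definition}
A \emph{system} on $\Sigma$ consists of a homomorphism $\rho$ from the deck group of the universal cover $\tilde\Sigma$ to $\Gamma$, an integer \emph{exponent} $c_p$ for each hole, and an equivariant labelling of the boundary components of $\tilde\Sigma$ by vertices of $\calF$. We require that if a lift of $\partial_p$ has label $u$, then the deck transformation advancing it by one period maps to $t_u^{c_p}$.

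A \emph{null arc} is an embedded arc in $\Sigma$, joining two different holes, whose lifts have the same label at both ends.
\end{definition}

Cutting $\Sigma$ along a null arc joins two holes $p,q$ into one, and yields a system in which the new hole has exponent $c_p+c_q$. We call this operation \emph{merging}.

\begin{example}\label{ex:triangulated}
By a \emph{triangulation} we mean a decomposition $\Theta$ of the oriented sphere into triangles with sides glued in pairs; loops and multiple edges are allowed. If there are $V$ vertices then their degrees sum to $6(V-2)$. Make a hole around each vertex. The lifted triangulation of $\tilde\Sigma$ is dual to a trivalent plane tree, so it can be identified with $\calF$, preserving orientation. This defines a system with $c_p=\deg p$, which we call \emph{triangulated}. Every vertex of $\calF$ occurs as a label, and $\Theta$ is the quotient of $\calF$ by the image of $\rho$.
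\end{example}

Systems are related to factorisations in the standard way. Distinguish a hole $p_0$. A \emph{basis of arcs} is a set of disjoint arcs from $\partial_{p_0}$ to the other holes, one to each, numbered in the order in which they leave $\partial_{p_0}$. Lift them so that they start in one period of a lift of $\partial_{p_0}$, and apply an element of $\Gamma$ so that this lift has label $a$. The labels $u_i$ and exponents $c_i$ at their far ends then satisfy
\begin{equation}\label{eq:relation}
t_{u_1}^{c_1}\cdots t_{u_N}^{c_N}\,t_a^{c_{p_0}}=1\quad\text{in }\Gamma.
\end{equation}
Conversely, any such relation defines a system with a basis of arcs. The braid group acts transitively on the isotopy classes of bases, by the Hurwitz moves $(u_i,u_{i+1})\mapsto(t_{u_i}^{c_i}u_{i+1},u_i)$.

\subsection{Systems without null arcs}\label{sec:nonull}

The next result is the heart of the paper. It is analogous to Edmonds' theorem on maps of surfaces \cite{edmonds}, and the transversality construction in its proof is related to the charts of \cite{kmmw}.

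\begin{proposition}\label{prop:dichotomy}
Suppose that a system has at least two holes, that at most one of its exponents fails to be positive, and that it has no null arc. Then it is triangulated.
\end{proposition}

\begin{proof}
We use induction on the number of holes.

\smallskip\noindent\emph{Step 1: a simple closed curve $\gamma$ with trivial monodromy bounds a disc in $\Sigma$.}
Otherwise there are holes on both sides of $\gamma$. Choose a side on which all exponents are positive and cap it off with a disc. The resulting system has fewer holes. It has no null arc, since arcs can be pushed off the cap. It has at least two holes, since a hole with positive exponent has nontrivial monodromy. By induction it is triangulated.

On the other side of $\gamma$, take an embedded arc from a hole to $\gamma$. Transport the label of this hole along the arc and on to the centre $*$ of the cap, obtaining a vertex $u$ of $\calF$. Every vertex of $\calF$ is a label of the capped system, so some path from $*$ to one of its holes transports $u$ to the label of that hole. Pushing the self-crossings of this path off its end $*$, one at a time, we make it embedded within its homotopy class. After an isotopy it meets the cap in a single radius, ending where our first arc ends. Joining the two gives a null arc in $\Sigma$, which is a contradiction.

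In particular, no exponent is zero.

\smallskip\noindent\emph{Step 2: a plane graph.}
Map each boundary line of $\tilde\Sigma$ with label $u$ homeomorphically and equivariantly onto $L_u$. This preserves its orientation if the exponent is positive and reverses it otherwise. As $\calT$ is contractible, the map extends to an equivariant map $\varphi\colon\tilde\Sigma\to\calT$, which we take transverse to the midpoints of the edges. The preimage of the midpoints descends to a compact $1$-manifold $D\subset\Sigma$ with $2|c_p|$ ends on $\partial_p$.

The monodromy of a closed component of $D$ fixes an edge of $\calT$, so it is trivial, and the component bounds a disc by Step 1. We remove all closed components by redefining $\varphi$ on neighbourhoods of the outermost such discs. Then $D$ is a union of disjoint arcs, which we view as a plane graph whose vertices are the holes.

Call the components of $\Sigma\setminus D$ \emph{regions}, and the components of $\partial\Sigma\setminus D$ \emph{corners}. A lift of a region maps into the star of a single vertex of $\calT$. The valency $\nu\in\{2,3\}$ of this vertex is the \emph{type} of the region, and the two regions beside an arc have different types. Each lifted corner maps to a segment through this vertex, on the line given by its label.

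\smallskip\noindent\emph{Step 3: the graph is connected.}
The oriented boundary of $\Sigma$ crosses the two ends of an arc of $D$ in opposite transverse directions. If the exponents at the two ends had opposite signs, then the lines given by the two labels would traverse an edge of $\calT$ in the same direction. By (a) the labels would agree, giving a null arc. So the exponents have constant sign on each component of the graph. By (b), as we follow a boundary component of a lifted region, the labels of its corners run cyclically through all $\nu$ possibilities.

If the graph is disconnected, then some region has two boundary components that lie on different components of the graph. Join a corner of the first to a corner of the second by an arc in the region, and drag its endpoint along the second boundary component until the labels agree. This produces a null arc.

Hence the graph is connected. It follows that all exponents are positive and all regions are discs. The number of corners of a region is then a positive multiple of its type.

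\smallskip\noindent\emph{Step 4: a region of type $\nu$ has exactly $\nu$ corners.}
Call an arc of $D$ a \emph{loop} if both of its ends lie on the same hole. We first observe the following.
\begin{itemize}
\item[($\dagger$)] If all ends of $D$ in an interval of $\partial_p$ belong to loops, then no loop has both ends in that interval.
\end{itemize}
Indeed, such loops are nested or disjoint by planarity, and an innermost one would bound a region with only one corner.

Suppose that a region has more than $\nu$ corners. Then two corners $\kappa_1,\kappa_2$ of a lift of it have the same label $u$. Join their images by an arc $\beta$ in the region. As $\beta$ is not a null arc, both corners lie on the same hole $p$. So $\beta$ divides $\Sigma$ into two parts $\Sigma_1,\Sigma_2$, where $\Sigma_i$ contains the interval $I_i\subset\partial_p$ that runs forwards from $\kappa_i$ to the other corner. No arc of $D$ crosses $\beta$. Each $I_i$ contains an end of $D$, so by ($\dagger$) it contains an end of an arc that is not a loop.

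Let $k$ be least such that the $k$th end in $I_1$ or in $I_2$ does not belong to a loop; say this happens in $I_1$. Let $\eta_i$ be the arc at the $k$th end in $I_i$. The boundary lines through $\kappa_1$ and $\kappa_2$ both map onto $L_u$, with $\varphi(\kappa_1)=\varphi(\kappa_2)$. The corresponding lifts of $\eta_1$ and $\eta_2$ therefore map to the same edge of $\calT$. By (a), their far ends have the same label, namely that of the second line through this edge.

Consider the path that starts at the far end of $\eta_1$, follows $\eta_1$, runs back beside $I_1$, follows $\beta$, runs forwards beside $I_2$, and follows $\eta_2$ to its far end. It could cross itself only if the far end of $\eta_2$ were among the first $k-1$ ends in $I_2$, and this is excluded by ($\dagger$). It starts at a hole other than $p$ in $\Sigma_1$, and finishes at $p$ or at a hole in $\Sigma_2$. So it is a null arc, which is a contradiction.

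\smallskip\noindent\emph{Step 5: conclusion.}
The regions are now bigons and triangles, with one of each beside every arc. Collapsing each bigon to an edge gives a triangulation in which $p$ has degree $c_p$. The map $\varphi$ sends the subdivided dual tree of its lift to $\calT$, bijectively on the star of each vertex and preserving cyclic orders. It is therefore an isomorphism, and it identifies our system with that of Example \ref{ex:triangulated}.
\end{proof}

\subsection{The solution of Bondal's equations}\label{sec:solution}

\begin{definition}\label{def:block}
Consider the following data:
\begin{enumerate}
\item a triangulation $\Theta$ with an even number of vertices $q_0,\ldots,q_N$;
\item for each $j\geq1$, an expression $\deg q_j=m_{j1}^2+\cdots+m_{jk_j}^2$ with all $m_{ji}\geq1$;
\item a list of integers $m_{01},\ldots,m_{0k_0}\geq0$, which may be empty.
\end{enumerate}
Choose a basis of arcs from $q_0$, numbering the other vertices accordingly. Let $w_1,\ldots,w_N$ be primitive vectors representing its labels, and put $w_0=a$. The associated \emph{block sequence} is
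\[(m_{01}w_0,\ldots,m_{0k_0}w_0,\ m_{11}w_1,\ldots,m_{1k_1}w_1,\ \ldots,\ m_{N1}w_N,\ldots,m_{Nk_N}w_N).\]
\end{definition}

Basis vectors belonging to the same vertex are mutually orthogonal, as in the block collections of Karpov and Nogin \cite{kn}. The list in (3) records numerical blow-ups.

\begin{theorem}\label{thm:main}
If $\bv$ is a block sequence, then $M(\bv)$ is a solution. Conversely, every normalised sequence is mutation equivalent to a block sequence, for which $\Theta$ has $2\chi+2$ vertices and $\delta=\deg q_0-\sum_i m_{0i}^2$. In particular, every solution of Bondal's equations is mutation equivalent to the matrix of a block sequence.
\end{theorem}

\begin{proof}
For a triangulation with $V$ vertices, the product in \eqref{eq:relation} equals $\pm1$ in $\SL_2(\bZ)$. The abelianisation $\SL_2(\bZ)\to\bZ/12$ sends $t_w$ to $1$ for primitive $w$, and sends $-1$ to $6$. As the degrees sum to $6(V-2)$, the sign is $+$ when $V$ is even. So for a block sequence $T$ is a power of $t_a$. The $w_j$ with $j\geq1$ are not all proportional, as the image of $\rho$ has finite index in $\Gamma$. Thus Lemma \ref{lem:twist} applies.

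Conversely, let $\bv$ be normalised. Move any zero vectors to the front and set them aside, and write the other terms as $m_iu_i$ with $u_i$ primitive and $m_i\geq1$. The relation $Tt_a^\delta=1$ defines a system with exponents $m_i^2$ and one further hole $p_0$, of exponent $\delta$. Changes of the basis of arcs induce the moves \eqref{eq:moves} on $\bv$, up to signs.

Merge holes along null arcs for as long as possible, and continue to write $p_0$ for the hole containing the original $p_0$. All other holes keep positive exponents. Choose a basis of arcs for the final system and undo the mergers in reverse order, modifying the basis as follows. If neither of the two merged holes is $p_0$, replace the arc to the merged hole by two parallel arcs, which separate along the null arc. These are consecutive in the basis and have the same label as before. If one of the two holes is $p_0$, slide the starting points of the existing arcs onto $\partial_{p_0}$ and add the null arc as the first member of the basis. Its label is $a$.

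This produces a sequence mutation equivalent to $\bv$ in which the terms belonging to any one final hole are consecutive multiples of its label, with those belonging to $p_0$ coming first. The final system has at least two holes, since not all ranks vanish. By Proposition \ref{prop:dichotomy} it is triangulated. Exponents add under merging, so each $q_j$ with $j\geq1$ has degree $\sum_im_{ji}^2$, and $q_0$ has degree $\delta+\sum_im_{0i}^2$. By \eqref{eq:noether} the degrees sum to $12\chi$, so $V=2\chi+2$. The last statement follows from Lemma \ref{lem:normalise}.
\end{proof}

\begin{corollary}\label{cor:bounds}
Every solution satisfies $\delta\leq10\chi-1\leq5n-6$. A solution with $\delta\leq0$ is mutation equivalent to a numerical blow-up. In each length, only finitely many mutation classes do not contain a numerical blow-up.
\end{corollary}

\begin{proof}
Each of the $2\chi+1$ vertices other than $q_0$ contributes at least one nonzero term. So $n\geq2\chi+1$, and \eqref{eq:noether} gives $\delta\leq12\chi-(2\chi+1)$. If the list in Definition \ref{def:block}(3) is empty then $\delta=\deg q_0>0$, and for given $n$ there are only finitely many choices of the remaining data.
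\end{proof}

\begin{remark}\label{rem:elliptic}
Triangulations with $2\chi+2$ vertices correspond to extremal semistable elliptic surfaces over $\bP^1$ of Euler number $12\chi$, a vertex of degree $c$ giving a fibre of type $\mathrm{I}_c$; see \cite{degtyarev}. So the Hodge index theorem holds for a solution exactly when this surface is rational.

Proposition \ref{prop:dichotomy} also shows that a system with $V$ holes and positive exponents summing to $6(V-2)$ is triangulated, since a merger would lead to a triangulation with the same degree sum and fewer vertices. Thus a factorisation of the identity with the fibre types of an extremal semistable surface is the monodromy of such a surface. Kazhymurat \cite{kazhymurat} proved this for rational elliptic surfaces and asked about the K3 case.
\end{remark}

\section{Mutation Classes}\label{sec:classes}

\subsection{Definite solutions}

By Proposition \ref{prop:signature}, the lattice $\NS$ is positive definite if and only if $n=2\chi+1$. A block sequence of this length has no terms at $q_0$ and exactly one term at each other vertex. Call a pair $(\Theta,q_0)$ \emph{primitive} if every vertex other than $q_0$ has square degree and the ranks of the vectors $\sqrt{\deg q_j}\,w_j$, for $j\geq1$, have greatest common divisor $1$. This does not depend on the basis of arcs, as mutations preserve the subgroup generated by a sequence.

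\begin{theorem}\label{thm:definite}
Let $n\geq3$ be odd. The mutation classes of solutions of length $n$ with positive definite N\'eron--Severi lattice are in bijection with the primitive pairs $(\Theta,q_0)$ with $n+1$ vertices, up to orientation preserving isomorphism. The classes with $\delta=5n-6$ are in bijection with the triangulations of a convex $n$-gon by diagonals, up to rotation.
\end{theorem}

\begin{proof}
A primitive pair determines a mutation class, and every definite class arises in this way by Theorem \ref{thm:main}. Since $\delta=\deg q_0\neq0$, Lemma \ref{lem:normalise} shows that the class determines its normalised sequence up to mutations, signs and powers of $t_a$. It therefore determines the subgroup $H\subset\Gamma$ generated by the $t_{v_i}$, up to conjugation by powers of $t_a$. We recover $\Theta$ as $\calF/H$, and $q_0$ as the image of $a$.

We have $\delta=5n-6$ exactly when all vertices other than $q_0$ have degree one. Each of them then lies in a triangle with two sides glued together, bounded by a loop at $q_0$. The complement of these $n$ triangles is an $n$-gon, which may be triangulated arbitrarily. All such pairs are primitive, because the edges from $q_0$ to the other vertices form a basis of arcs whose labels have rank $\pm1$.
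\end{proof}

Thus the bound $5n-6$ is attained by at least $\frac{1}{n(n-1)}\binom{2n-4}{n-2}$ classes. None of these contains a numerical blow-up, since their N\'eron--Severi lattices are positive definite.

\subsection{Solutions satisfying the Hodge index theorem}

For integers $m_1,\ldots,m_k\geq0$, where $k\geq0$, define
\begin{align*}
\sfP(m_1,\ldots,m_k)&=\big(m_1a,\ldots,m_ka,\ (1,0),(1,3),(1,6)\big),\\
\sfQ(m_1,\ldots,m_k)&=\big(m_1a,\ldots,m_ka,\ (1,0),(1,2),(1,4),(1,6)\big).
\end{align*}
These are the iterated numerical blow-ups of the plane and of the quadric. They have $\chi=1$, and their degrees are $9-\sum m_i^2$ and $8-\sum m_i^2$. The $m_i$ can be reordered by mutations.

\begin{theorem}\label{thm:hodge}
A solution whose N\'eron--Severi lattice has signature $(1,n-3)$ is mutation equivalent to the matrix of exactly one of the following sequences:
\begin{enumerate}
\item $\sfP(m_1,\ldots,m_{n-3})$, with $0\leq m_1\leq\cdots\leq m_{n-3}$;
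\item $\sfQ(m_1,\ldots,m_{n-4})$, with $0\leq m_1\leq\cdots\leq m_{n-4}$ and all $m_i$ even.
\end{enumerate}
\end{theorem}

The first part of the proof follows the descent of Perling and Kuznetsov \cite{perling,kuznetsov}, arranged so that no parity condition on $K$ is needed.

\begin{proof}
Mutate a normalised sequence so as to minimise the sum of the absolute values of its ranks. Remove the terms of rank zero and make the other ranks positive. The remaining sequence, whose length we again denote by $n$, is still minimal. We claim that it is equivalent to $\sfP()$ or $\sfQ()$, up to a power of $t_a$. We use the notation from the proof of Proposition \ref{prop:signature}, with $\chi=1$. As $(v_1,\ldots,v_n)$ is mutation equivalent to $(v_2,\ldots,v_{n+1})$, we may treat indices cyclically.

Call $j$ \emph{rising} if $x=\omega(v_j,v_{j+1})=r_jr_{j+1}(\mu_{j+1}-\mu_j)$ is positive. The two moves \eqref{eq:moves} replace $r_{j+1}$ by $r_{j+1}-xr_j$, and $r_j$ by $r_j-xr_{j+1}$, respectively. So for rising $j$, minimality gives
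\[\mu_{j+1}-\mu_j\geq2\max(r_j^{-2},r_{j+1}^{-2}).\]
Hence $\alpha_j\geq0$, with equality only if $r_j=r_{j+1}$ and $x=2$. By \eqref{eq:fan} we have $\omega(\ell_{j-1},\ell_{j+1})=-\alpha_jr_j^2r_{j+1}^2$, so the two sides of the polygon at a rising index together subtend an angle of at least $\pi$, with equality only if $\alpha_j=0$.

If $j$ is not rising, then \eqref{eq:fan} expresses $\ell_j$ as a combination of $\ell_{j-1}$ and $\ell_{j+1}$ with positive coefficients of sum at most $1$. The convex hull of the polygon contains the origin in its interior, so $\ell_j$ is not one of its vertices. There are therefore at least three rising indices.

If $n=3$, the claim follows from Markov's theorem and Lemma \ref{lem:normalise}. If $n\geq4$, two rising indices are not adjacent. As the total angle is $2\pi$, this forces $n=4$ and, after rotating, $\alpha_1=\alpha_3=0$. Then $r_1=r_2$, $r_3=r_4$ and $\ell_2=-\ell_0$, and \eqref{eq:fan} gives $\alpha_4=-\alpha_2$. Replacing $(v_1,v_2)$ by the equivalent pair $(2v_1-v_2,v_1)$ preserves the ranks and lowers $\mu_1$ and $\mu_2$ by $2r_1^{-2}$. Using this move and its inverse, we arrange that $|\alpha_2|\leq r_1^{-2}$. Then the indices $2$ and $4$ are also rising, so $\alpha_2=\alpha_4=0$. All ranks are now equal, hence equal to $1$, and consecutive slopes differ by $2$. This proves the claim.

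Next we show that $\sfQ(m)$ is equivalent to $\sfP(m,1)$ when $m$ is odd. Move $ma$ to the right past $(1,0),(1,2)$ by the second move in \eqref{eq:moves}. It becomes $-ma$, because $t_{(1,0)}t_{(1,2)}a=-a$. Move it back to the front by the same move. This replaces the pair by $(1,-m^2),(1,2-m^2)$, which the shifts above take to $(1,1),(1,3)$. Finally,
\[(1,1),(1,3),(1,4),(1,6)\ \sim\ (1,1),a,(1,3),(1,6)\ \sim\ a,(1,0),(1,3),(1,6).\]
So every class appears in the list.

It remains to distinguish the classes listed. The congruence $M\equiv M^T\pmod2$ is preserved by mutation, and holds in case (2) but not in case (1). The degree and the number of zero vectors are also invariants. If $\delta\neq0$, then Lemma \ref{lem:normalise} shows that the multiset of divisibilities of the terms is an invariant, and this determines the $m_i$. If $\delta=0$, the nonzero $m_i$ are $(2,2)$ in case (2), and one of $(3)$, $(1,2,2)$, $(1^5,2)$, $(1^9)$ in case (1). These last four lists have different lengths.
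\end{proof}

\subsection{Length five}

Consider the three sequences
\begin{align*}
\sfS_{19}&=\big((1,-7),(1,-4),(1,0),(1,4),(1,7)\big),\\
\sfS_{16}&=\big((1,-6),(1,-2),(2,0),(1,2),(1,6)\big),\\
\sfS_{11}&=\big((1,-4),(2,-1),(3,0),(2,1),(1,4)\big).
\end{align*}
Multiplying out shows that $T=t_a^{-\delta}$, with $\delta=19,16,11$ respectively. So they are normalised, and $\chi=2$ by \eqref{eq:noether}. Their matrices are
\[\begin{pmatrix}1&3&7&11&14\\&1&4&8&11\\&&1&4&7\\&&&1&3\\&&&&1\end{pmatrix},\qquad
\begin{pmatrix}1&4&12&8&12\\&1&4&4&8\\&&1&4&12\\&&&1&4\\&&&&1\end{pmatrix},\qquad
\begin{pmatrix}1&7&12&9&8\\&1&3&4&9\\&&1&3&12\\&&&1&7\\&&&&1\end{pmatrix}.\]

\begin{theorem}\label{thm:five}
Every solution of length five is mutation equivalent to the matrix of exactly one of the sequences
\[\sfP(m_1,m_2)\ \ (0\leq m_1\leq m_2),\qquad \sfQ(2m)\ \ (m\geq0),\qquad \sfS_{11},\quad\sfS_{16},\quad\sfS_{19}.\]
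\end{theorem}

\begin{proof}
We have $\chi\leq2$. By Theorems \ref{thm:definite} and \ref{thm:hodge}, it suffices to show that there are at most three primitive pairs with six vertices. The degrees sum to $24$ and five of them are squares. If $k$ vertices have degree one, the possibilities for the remaining degrees are as follows.
\[\begin{array}{c|l}
k&\text{remaining degrees}\\\hline
0&(4,4,4,4,4,4)\\
1&(4,4,4,4,7),\ (2,4,4,4,9)\\
2&(4,4,4,10),\ (4,4,5,9)\\
3&(4,4,13),\ (4,8,9),\ (3,9,9)\\
4&(4,16),\ (9,11)\\
5&(19)
\end{array}\]
For $k=0$ all ranks are even, so the pair is not primitive. For $k=5$ there is one pair, as a pentagon has one triangulation up to rotation.

For $1\leq k\leq4$ we pass to the dual trivalent graph, in which the vertices of degree one become faces bounded by a single loop. Delete these loops and prune the resulting trees. What remains is a circle if $k=4$, and is otherwise dual to a triangulation $\Theta_0$ on the other $6-k$ vertices. We call the degrees in $\Theta_0$ \emph{base degrees}. Reattaching a tree with $l$ looped leaves to an edge adds $5l-1$ to the degree of the face containing it, and $1$ to that of the face across the edge. So a vertex whose face carries $l$ leaves in total gains at least $4l$, and a vertex of degree at most $4$ in $\Theta$ carries none.

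We use the well-known lists of small triangulations (cf.\ \cite{beauville}). With three vertices the degrees are $(2,2,2)$ or $(4,1,1)$. With four they are $(3,3,3,3)$, $(4,4,2,2)$, $(5,5,1,1)$, $(6,3,2,1)$, $(8,2,1,1)$ or $(9,1,1,1)$. In $(4,1,1)$ and in $(4,4,2,2)$, the two vertices of least degree are not adjacent.

\smallskip\noindent\emph{The case $k=1$.} The neighbour of the vertex of degree one has degree at least $5$, so the only two vertices of odd degree are adjacent. Choose a basis of arcs that starts at one of them and contains the edge between them. If $w$ is the label of this edge, then \eqref{eq:relation} reduces to $t_wt_a\equiv1\pmod2$. Hence $w\equiv a\pmod2$, contradicting $\omega(w,a)=\pm1$. (This is a theorem of Fisk \cite{fisk}.)

\smallskip\noindent\emph{The case $k=2$.} For $(4,4,4,10)$, the last vertex carries both leaves and has base degree at most $2$. So $\Theta_0$ has degrees $(4,4,2,2)$. The other vertex of base degree $2$ then gains nothing, which is a contradiction. For $(4,4,5,9)$, either the last vertex carries both leaves or the last two carry one each. In both cases one base degree is $1$ and the others are at most $4,4,5$, and there is no such $\Theta_0$.

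\smallskip\noindent\emph{The case $k=3$.} For $(4,4,13)$, the last vertex carries all the leaves and the first two together gain at most $3$. So their base degrees are $4$ and $1$. The leaves are then carried by the other vertex of base degree $1$, so the first such vertex gains nothing, which is a contradiction. For $(4,8,9)$ and $(3,9,9)$, one vertex carries exactly two leaves. It must have base degree $1$ and carry them on separate trees. Its neighbour of base degree $4$ then has degree at least $6$, so this neighbour carries the third leaf. Its degree is therefore at least $10$, which is again a contradiction.

\smallskip\noindent\emph{The case $k=4$.} Suppose that one side of the circle contains $b$ trees with $l$ leaves in total, and that the other side contains $b'$ trees. The first side has degree $5l-b+b'$. This equals $4$ only for $(l,b,b')=(0,0,4)$, and equals $9$ only for $(l,b,b')=(2,2,1)$. Each of these determines a unique triangulation. For $(9,11)$ the vertex $q_0$ must be the one of degree $11$, giving one pair.

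The triangulation with $(4,16)$ is the one belonging to $\sfS_{16}$. Modulo $2$, its monodromy group is generated by $t_{(1,0)}$, and every label over a vertex of degree $1$ or $4$ is congruent to $(1,0)$. If $q_0$ were one of these vertices, then all ranks would be even. So $q_0$ has degree $16$, giving one more pair.
\end{proof}

\begin{remark}
Under the correspondence of Remark \ref{rem:elliptic}, the three sporadic solutions come from the elliptic K3 surfaces with fibres $[1,1,1,1,9,11]$, $[1,1,1,1,4,16]$ and $[1,1,1,1,1,19]$ in the list of Miranda and Persson \cite{mp}.
\end{remark}

\end{document}
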